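\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Froslemma}{Frostman Lemma}

\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the $\frac d2+\frac13$ bound for $2$-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that
$$\Delta_2(E)=\{(|x-y|,|y-z|):x,y,z\in E\}$$
has positive Lebesgue measure whenever $E\subset\R^d$, $d\geq2$, is a Borel set with $\dH(E)>\frac d2+\frac13$. The Wolff--Erdo\u{g}an estimate, which carries the difficulty in the earlier proofs at this threshold, is not used. Apart from Frostman's lemma we need only Plancherel's theorem, the Cauchy--Schwarz inequality and integration by parts.
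\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distances and $2$-chains}
For $E\subset\R^d$, $d\geq 2$, write
$$\Delta(E)=\{|x-y|:x,y\in E\},\qquad \Delta_y(E)=\{|x-y|:x\in E\},$$
$$\Delta_2(E)=\{(|x-y|,|y-z|):x,y,z\in E\}.$$
Falconer \cite{Fal85} showed that $|\Delta(E)|>0$ if $\dH(E)>\frac{d+1}2$. Wolff \cite{Wol99} for $d=2$, and Erdo\u{g}an \cite{Erd05} for $d\geq3$, lowered the threshold to $\frac d2+\frac13$. Bennett, Iosevich and Taylor \cite{BIT16} extended Falconer's bound to chains, and Liu \cite{Liu17} then reached the Wolff--Erdo\u{g}an threshold for chains of length two.

\begin{theorem}[Liu]\label{main}
If $E\subset\R^d$, $d\geq2$, is a Borel set with $\dH(E)>\frac d2+\frac13$, then $\Delta_2(E)$ has positive $2$-dimensional Lebesgue measure.
\end{theorem}

The Borel hypothesis is implicit in \cite{Liu17}, where Frostman's lemma is applied to $E$. Our purpose is to prove Theorem \ref{main} from scratch. We do not discuss the separate result of \cite{Liu17} on ratios of distances.

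\subsection{Earlier proofs}
The original proof uses a generalized Mattila integral. The shortest proof we know of is Liu's later one \cite{Liu19}, which uses an $L^2$ identity for pinned distances. Both are reductions to the Wolff--Erdo\u{g}an estimate
\begin{equation}\label{WE}
\int|\widehat{g\,d\omega}(Rx)|^2\,d\mu(x)\lesssim_\epsilon R^{-\frac{d+2s-2}4+\epsilon}\|g\|^2_{L^2(S^{d-1})}
\end{equation}
for Frostman measures $\mu$ of exponent $s\in[\frac d2,\frac d2+1]$, and most of the work lies there. In the plane \eqref{WE} has a simplified proof \cite{Erd04}. For $d\geq3$, Erdo\u{g}an reworks Tao's bilinear restriction theorem \cite{Tao03} with a weight, including its pigeonholing and induction on scales, and then passes to a linear estimate by rescaling.

Lower thresholds for pinned distances, and hence for $2$-chains, have been obtained from decoupling \cite{DZ19,GIOW20,DORZ23} and, in the plane, from multi-scale decompositions and radial projections \cite{GLW26}. For the unpinned set $\Delta(E)$, the conjectured threshold $\frac d2$ was recently reached in \cite{OAI26} by a multi-scale argument; see also \cite{BIY26,ILLLR26}. We use none of these results, and we do not improve any threshold.

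\subsection{Pinned distances}
As in \cite{Liu19}, we go through the following stronger statement.

\begin{theorem}\label{pinned}
Let $\mu$ be a compactly supported probability measure on $\R^d$, $d\geq 2$, with
\begin{equation}\label{frostman}
\mu(B(x,\rho))\lesssim\rho^s,\qquad x\in\R^d,\ \rho>0.
\end{equation}
If $s>\frac d2+\frac13$, then $|\Delta_y(\supp\mu)|>0$ for $\mu$-almost every $y$.
\end{theorem}

\begin{Froslemma}[{\cite[Theorem 8.8]{Mat95}}]
If $E\subset\R^d$ is Borel and $0<s<\dH(E)$, then some probability measure with compact support in $E$ satisfies \eqref{frostman}.
\end{Froslemma}

Since $\Delta_y(E)\times\Delta_y(E)\subset\Delta_2(E)$ for $y\in E$, Theorem \ref{pinned} implies Theorem \ref{main}.

\subsection{A bilinear estimate}\label{setup}
Fix $0<\epsilon\leq\frac14$, and let $R$ be a dyadic number so large that
$$\delta:=R^{-\epsilon}\leq\tfrac1{10}.$$
Take a maximal $\frac\delta2$-separated set of points $e_\tau\in S^{d-1}$, and let $\tau=\{\omega\in S^{d-1}:|\omega-e_\tau|\leq\delta\}$. Let $a_\tau\geq0$ be a partition of unity subordinate to these caps, with derivatives of order $k$ bounded by $O_k(\delta^{-k})$. Call $\tau,\tau'$ \emph{transverse} if $|e_\tau\wedge e_{\tau'}|\geq5\delta$. There are $O(\delta^{1-d})$ caps, and each is transverse to all but $O(1)$ of them.

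Let $\nu$ be a measure supported in $B(0,R/2)$ and satisfying \eqref{frostman}, with $\frac d2<s\leq d$. Put
$$u_{\tau,r}(y)=\int a_\tau(\omega)\,\widehat\nu(r\omega)\,e^{2\pi i r\omega\cdot y}\,d\omega,\qquad
S_\tau(y)=\Big(\int_{1/2}^2|u_{\tau,r}(y)|^2\,dr\Big)^{1/2}.$$

\begin{theorem}\label{bilinear}
If $\tau$ and $\tau'$ are transverse, then for some $C$ depending only on $d$,
$$\int S_\tau\, S_{\tau'}\,d\nu\lesssim\delta^{-C}R^{\frac{6s-d+2}4}.$$
\end{theorem}

Two observations make the proof of Theorem \ref{pinned} short. First, Theorem \ref{bilinear} is enough. The non-transverse directions are small in $L^1$ simply because $s>1$, so no linear estimate and no parabolic rescaling is needed. Second, Theorem \ref{bilinear} follows from one $TT^*$ argument, in which the second wave is treated as part of the weight. This replaces the induction on scales and the pigeonholing.

Several ingredients are borrowed. The use of rotational averages is from \cite{Liu19}. Splitting into broad and narrow parts is due to Bourgain and Guth \cite{BG11}, and discarding a part that is small in $L^1$ is due to Guth, Iosevich, Ou and Wang \cite{GIOW20}. The dyadic $TT^*$ scheme goes back to Tomas \cite{Tom75}. The geometric fact behind Lemma \ref{cone}, that a wave has little energy near a transverse cone, comes from the bilinear theory of Wolff and Tao \cite{Wol01,Tao03}; compare \cite[Lemma 13.1]{Tao01}. The orthogonality arguments on cubes and tubes are standard, and appear for distance sets in \cite{Liu26,GLW26,ILLLR26}. Theorem \ref{bilinear} itself is a vector-valued relative of the bilinear estimate in \cite{Erd05}.

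\vskip.125in
{\bf Notations.} Constants in $\lesssim$ and $O(\cdot)$ may depend on $d$, $s$, $\epsilon$, the constant in \eqref{frostman}, and $N$ when it appears. We write $X\lessapprox Y$ for $X\lesssim\delta^{-C}Y$, where $C$ depends \emph{only on $d$}. The Fourier transform is $\widehat m(\xi)=\int e^{-2\pi ix\cdot\xi}\,dm(x)$, and $d\omega$ is normalized surface measure on $S^{d-1}$. For a unit vector $\omega$, $|\omega\wedge z|$ is the distance from $z$ to $\R\omega$. The norm $\|\cdot\|_2$ refers to Lebesgue measure.

\vskip.125in
{\bf Organization.} Section \ref{sec2} derives Theorem \ref{pinned} from Theorem \ref{bilinear}. Section \ref{sec3} contains three lemmas, from which Theorem \ref{bilinear} is deduced in Section \ref{sec4}.

\section{Proof of Theorem \ref{pinned}}\label{sec2}

\subsection{Idea of the proof}
We average $\mu$ over rotations about $y$, and show that the Littlewood--Paley pieces of the average are summable in $L^1$. Each piece is split according to the caps $\tau$. A single cap only sees the part of $\mu$ in a $\delta$-tube through $y$, whose mass is $O(\delta^{s-1})$. So we can afford to discard the largest contribution, together with those of the $O(1)$ caps not transverse to it. What remains is controlled by Theorem \ref{bilinear}.

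\subsection{Rigorous proof}
We need non-stationary phase in the following standard form.

\begin{lemma}\label{ibp}
Let $0<\alpha\leq1$ and $|z|\lesssim\rho$. Suppose that the derivatives of order $k$ of $b\in C^\infty(S^{d-1})$ are $O_k(\alpha^{-k})$ for all $k\geq0$, and that $|\omega\wedge z|\gtrsim\alpha\rho$ on $\supp b$. Then for every $N$,
$$\Big|\int b(\omega)\,e^{2\pi iz\cdot\omega}\,d\omega\Big|\lesssim(\alpha^2\rho)^{-N}.$$
\end{lemma}

\begin{proof}
On the sphere, the phase $\phi(\omega)=z\cdot\omega$ has $|\nabla\phi|=|\omega\wedge z|$, and all its derivatives are $O(\rho)$. So on $\supp b$ the derivatives of order $k$ of $V=\nabla\phi/|\nabla\phi|^2$ are $O_k((\alpha\rho)^{-1}\alpha^{-k})$. Each integration by parts replaces $b$ by a constant multiple of $\operatorname{div}(bV)$, and so gains a factor $(\alpha^2\rho)^{-1}$.
\end{proof}

After a dilation we may assume $\supp\mu\subset B(0,1/2)$. For a finite complex measure $m$, let $A_ym$ be the average, over $g\in O(d)$, of the push-forwards of $m$ under $x\mapsto g(x-y)$. Then $A_y$ does not increase total variation, and
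\begin{equation}\label{radial}
\widehat{A_ym}(\xi)=\int\widehat m(|\xi|\omega)\,e^{2\pi i|\xi|\omega\cdot y}\,d\omega.
\end{equation}
For $y\in\supp\mu$, the probability measure $A_y\mu$ is supported in $\{x:|x|\in\Delta_y(\supp\mu)\}\subset B(0,1)$. So it suffices to prove that $A_y\mu$ is absolutely continuous for $\mu$-almost every $y$.

Choose $\beta\in C_0^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}r)=1$ for $r>0$, and let $P_R$ be the Fourier multiplier $\beta(|\xi|/R)$. We shall show that for all large dyadic $R$,
\begin{equation}\label{goal}
\int\|P_RA_y\mu\|_{L^1(B(0,2))}\,d\mu(y)\lesssim\delta^{s-1}+\delta^{-C}R^{\frac{3d+2-6s}8},\qquad C=C(d).
\end{equation}
Since $s>\frac d2+\frac13>1$, we can fix $\epsilon$ so small that the right side is summable over dyadic $R$. Then, for $\mu$-almost every $y$, the high-frequency pieces of $A_y\mu$ are summable in $L^1(B(0,2))$. The low-frequency part is smooth, so the theorem follows.

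To prove \eqref{goal}, rescale by setting $\nu(X)=R^s\mu(X/R)$. This measure is as in Section \ref{setup} and has mass $R^s$. Define
$$\widehat{k_\tau}(\xi)=\beta(|\xi|)\,a_\tau(\xi/|\xi|),\qquad m_\tau(y)=R^{-s}\,\|A_y(k_\tau*\nu)\|_{L^1(B(0,2R))}.$$
By \eqref{radial}, $A_y(k_\tau*\nu)$ has Fourier transform $\beta(|\xi|)u_{\tau,|\xi|}(y)$, and these functions add up to $P_1A_y\nu$. Hence
\begin{equation}\label{split}
\int\|P_RA_y\mu\|_{L^1(B(0,2))}\,d\mu(y)\leq R^{-s}\int\sum_\tau m_\tau\,d\nu.
\end{equation}
For $y\in\supp\nu$ we claim two bounds:
\begin{equation}\label{two}
m_\tau(y)\lesssim R^{\frac d2-s}S_\tau(y),\qquad\qquad m_\tau(y)\lesssim\delta^{s-1}.
\end{equation}
The first follows from Cauchy--Schwarz and Plancherel.

For the second, let $T=\{x\in\supp\nu:|e_\tau\wedge(x-y)|\leq2\delta R\}$. This set is covered by $O(\delta^{-1})$ balls of radius $\delta R$, so $\nu(T)\lesssim\delta^{s-1}R^s$. Also $\|k_\tau\|_{L^1}\lesssim1$, because $\widehat{k_\tau}$ is a smooth bump adapted to a $\delta\times\dots\times\delta\times1$ box. Thus $\nu|_T$ contributes $O(\delta^{s-1})$ to $m_\tau(y)$.

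If $x\in\supp\nu\setminus T$, then $|\omega\wedge(x-y)|\geq\delta R$ for all $\omega\in\tau$. By \eqref{radial} and Lemma \ref{ibp} with $(\alpha,\rho)=(\delta,R)$, the Fourier transform of $A_y(k_\tau*\nu|_{T^c})$ is $O(R^s(\delta^2R)^{-N})$. It is supported in $|\xi|\leq2$, so the function itself obeys the same bound. Since $\delta^2R\geq R^{1/2}$, the contribution to $m_\tau(y)$ is $O(R^{d-N/2})$. Taking $N=4d$ proves \eqref{two}.

Given $y$, let $\tau_0$ maximize $m_\tau(y)$. For the $O(1)$ caps not transverse to $\tau_0$, use the second bound in \eqref{two}. For the others, use $m_\tau\leq(m_\tau m_{\tau_0})^{1/2}$ and the first bound. This gives
$$\sum_\tau m_\tau(y)\lesssim\delta^{s-1}+\sum_{\tau,\tau'\text{ transverse}}\big(R^{d-2s}S_\tau(y)S_{\tau'}(y)\big)^{1/2}.$$
Integrate against the probability measure $R^{-s}\nu$. By Cauchy--Schwarz and Theorem \ref{bilinear}, each of the $O(\delta^{2-2d})$ terms of the last sum contributes
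$$\lessapprox\Big(R^{d-3s}\,R^{\frac{6s-d+2}4}\Big)^{1/2}=R^{\frac{3d+2-6s}8}.$$
With \eqref{split}, this proves \eqref{goal}. \qed

\section{Restriction-type lemmas}\label{sec3}

From now on $\nu$ is as in Section \ref{setup}, the caps $\tau,\tau'$ are transverse, and $r,t,t'\in[\frac12,2]$. Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[-\frac12,\frac12]^d$ and $\supp\widehat\psi\subset B(0,1)$. For a cube $Q$ with center $c_Q$ and side $\ell$, put $\psi_Q(x)=\psi((x-c_Q)/\ell)$. Thus $\psi_Q\geq1$ on $Q$, and $\supp\widehat{\psi_Q}\subset B(0,1/\ell)$. Functions with compactly supported Fourier transform are taken to be continuous.

\begin{lemma}\label{plancherel}
For $F\in L^2(\nu)$ we have $\int_{|\xi|\leq6}|\widehat{F\nu}(\xi)|^2\,d\xi\lesssim\|F\|_{L^2(\nu)}^2$.
\end{lemma}

\begin{proof}
Take $\phi\in C_0^\infty$ with $|\widehat\phi|\geq1$ on $B(0,6)$. Since $|\phi|*\nu\lesssim1$, Cauchy--Schwarz gives $|\phi*(F\nu)|^2\lesssim|\phi|*(|F|^2\nu)$. Integrate and apply Plancherel.
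\end{proof}

The cubes in the next lemma lie near a cone with vertex $x_0$, which is crossed transversally by all lines with direction in $\tau'$.

\begin{lemma}\label{cone}
Let $1\leq\sqrt\rho\leq\ell\leq\rho$ and $x_0,\zeta\in\R^d$. Let $\Gamma$ be a family of dyadic $\ell$-cubes such that for each $Q\in\Gamma$ there are $\omega\in\tau$, $\eta\in\tau'$ and $|\lambda|\lesssim\rho$ with
\begin{equation}\label{conecond}
c_Q=x_0+\lambda\omega+O(\ell),\qquad r\omega-t\eta=\zeta+O(1/\ell).
\end{equation}
If $v\in L^2(\R^d)$ and $\widehat v$ is supported in the $1/\rho$-neighborhood of $t'\tau'$, then
$$\sum_{Q\in\Gamma}\|v\psi_Q\|_2^2\lessapprox\frac\ell\rho\,\|v\|_2^2.$$
\end{lemma}

\begin{proof}
Put $W=\sum_{Q\in\Gamma}\psi_Q^2$. We first show that
\begin{equation}\label{line}
\int_LW\lessapprox\ell\qquad\text{for every line $L$ with direction $e\in\tau'$.}
\end{equation}
Take $Q_1,Q_2\in\Gamma$, with corresponding $\omega_i,\eta_i$. Let $\omega_*=\frac12(\omega_1+\omega_2)$ and $\eta_*=\frac12(\eta_1+\eta_2)$, and let $n$ be the component of $\eta_*$ orthogonal to $\omega_*$. We have $\omega_*\perp\omega_1-\omega_2$ and $\eta_*\perp\eta_1-\eta_2$, while $r(\omega_1-\omega_2)=t(\eta_1-\eta_2)+O(1/\ell)$. Therefore
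$$n\cdot\omega_1=-n\cdot\omega_2=\tfrac12\,\eta_*\cdot(\omega_1-\omega_2)=O(1/\ell),$$
and so $n\cdot(c_{Q_1}-c_{Q_2})=O(\rho/\ell+\ell)=O(\ell)$. On the other hand, transversality gives $|n|\geq|\omega_*\wedge\eta_*|\geq3\delta$, whence
$$n\cdot e=|n|^2+n\cdot(e-\eta_*)\geq|n|(|n|-2\delta)\geq3\delta^2.$$
If both centers are within $k\ell$ of $L$, where $k\geq1$, then $c_{Q_1}-c_{Q_2}=\kappa e+O(k\ell)$ for some $\kappa\in\R$. Taking the inner product with $n$ gives $|\kappa|\lesssim k\ell\delta^{-2}$. So only $O(k^d\delta^{-2d})$ cubes of $\Gamma$ have centers within $k\ell$ of $L$. Since $\int_L\psi_Q^2\lesssim\ell\,(1+\dist(c_Q,L)/\ell)^{-d-1}$, summing over dyadic $k$ gives \eqref{line}.

Now let $e$ run over a maximal $1/\ell$-separated subset of $\tau'$. Partition the support of $\widehat v$ to write $v=\sum_ev_e$, where the $v_e$ are orthogonal and, on the support of $\widehat{v_e}$,
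$$|\xi-t'e|\lesssim1/\ell,\qquad|\xi\cdot e-t'|\lesssim1/\rho+1/\ell^2\lesssim1/\rho.$$
By the first bound, for each $Q$ the Fourier supports of the functions $v_e\psi_Q$ have bounded overlap. By the second, the restriction of $v_e$ to almost every line $L$ parallel to $e$ has Fourier support in an interval of length $O(1/\rho)$. Cauchy--Schwarz and Plancherel on $L$ then give $\sup_L|v_e|^2\lesssim\rho^{-1}\int_L|v_e|^2$. Integrating over these lines and using \eqref{line}, we obtain
\[\sum_{Q\in\Gamma}\|v\psi_Q\|_2^2\lesssim\sum_e\int|v_e|^2\,W\lessapprox\frac\ell\rho\sum_e\|v_e\|_2^2=\frac\ell\rho\,\|v\|_2^2.\qedhere\]
\end{proof}

The main lemma concerns the form
\begin{equation}\label{form}
\Lambda_r(h,h')=\int a_\tau(\omega)\,\widehat{h\nu}(r\omega)\,\overline{\widehat{h'\nu}(r\omega)}\,d\omega
=\iint K_r(x-x')\,h(x)\overline{h'(x')}\,d\nu(x)\,d\nu(x'),
\end{equation}
where $K_r(z)=\int a_\tau(\omega)e^{-2\pi ir\omega\cdot z}\,d\omega$.

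\begin{lemma}\label{key}
Let $B,B'$ be dyadic cubes of side $\rho\in[1,R]$. If $\rho>1$, assume that $\rho\leq\dist(B,B')\lesssim\rho$. Let $F,F'\in L^2(\nu)$ vanish outside $B,B'$ respectively. Let $v,v'\in L^2(\R^d)$ have Fourier transforms supported in the $1/\rho$-neighborhoods of $t\tau'$, $t'\tau'$ respectively. Then
$$|\Lambda_r(vF,v'F')|\lessapprox\rho^{-d/2}\,\|v\|_2\,\|v'\|_2\,\|F\|_{L^2(\nu)}\|F'\|_{L^2(\nu)}.$$
\end{lemma}

\begin{proof}
Normalize the four norms to be $1$, and write $h=vF$, $h'=v'F'$. Since $\|v\|_\infty\leq\|\widehat v\|_{L^1}\lesssim1$ and $\nu(B)\lesssim\rho^d$, and likewise for $v'$ and $B'$, we have
\begin{equation}\label{trivial}
\|h\|_{L^1(\nu)}\|h'\|_{L^1(\nu)}\lesssim\rho^d.
\end{equation}
This settles the case $\rho\leq\delta^{-4}$. Assume $\rho>\delta^{-4}$. Choose a dyadic $\ell$ with $\sqrt\rho/\delta\leq\ell<2\sqrt\rho/\delta$, and put $\alpha=\ell/\rho$. Then $\alpha\leq2\delta$ and $\alpha^2\rho\geq\delta^{-2}$.

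\smallskip
\emph{Step 1: two cubes interact only in the direction joining them.}
Cut $B$ and $B'$ into dyadic $\ell$-cubes $Q$ and $Q'$. The set
$$\theta_{QQ'}=\{\omega\in\tau:|\omega\wedge(c_Q-c_{Q'})|\leq4d\ell\}$$
has measure $O(\alpha^{d-1})$, because $|c_Q-c_{Q'}|\geq\rho$. In $\Lambda_r(h\one_Q,h'\one_{Q'})$ split $a_\tau=a_\tau b+a_\tau(1-b)$, where
$$b(\omega)=\chi\big(\omega\wedge(c_Q-c_{Q'})/\ell\big)$$
and $0\leq\chi\leq1$ is a smooth cutoff equal to $1$ on the ball of radius $2d$ and supported in the ball of radius $4d$. The derivatives of order $k$ of $a_\tau(1-b)$ are $O_k(\alpha^{-k})$. On its support, $|\omega\wedge(x-x')|\geq\ell=\alpha\rho$ for all $x\in Q$, $x'\in Q'$. By Lemma \ref{ibp}, it contributes $O(\delta^{2N})$ to $K_r(x-x')$. Take $N\geq d/\epsilon$, so that $\delta^{2N}\leq\rho^{-2d}$. Summing over $Q,Q'$ and using \eqref{trivial}, we get
\begin{equation}\label{pairs}
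|\Lambda_r(h,h')|\leq\sum_{Q,Q'}\int_{\theta_{QQ'}}\big|\widehat{h\one_Q\nu}(r\omega)\big|\,\big|\widehat{h'\one_{Q'}\nu}(r\omega)\big|\,d\omega+O(\rho^{-d}).
\end{equation}

\smallskip
\emph{Step 2: Cauchy--Schwarz, pairing $F$ with $v'$ and $F'$ with $v$.}
Let $G_Q$ be the Fourier transform of $(F\one_Q/\psi_Q)\nu$, so that $\widehat{h\one_Q\nu}=\widehat{v\psi_Q}*G_Q$. Since $\widehat{v\psi_Q}$ is supported in the $2/\ell$-neighborhood $\Sigma$ of $t\tau'$,
$$\big|\widehat{h\one_Q\nu}(r\omega)\big|\leq\|v\psi_Q\|_2\,\|G_Q\|_{L^2(r\omega-\Sigma)}.$$
The same holds for $h'$, with the corresponding $G'_{Q'}$ and $\Sigma'$. So the sum in \eqref{pairs} is at most $\sqrt{I\,I'}$, where
\begin{align*}
I&=\sum_{Q,Q'}\int_{\theta_{QQ'}}\|v'\psi_{Q'}\|_2^2\;\|G_Q\|^2_{L^2(r\omega-\Sigma)}\,d\omega,\\
I'&=\sum_{Q,Q'}\int_{\theta_{QQ'}}\|v\psi_{Q}\|_2^2\;\|G'_{Q'}\|^2_{L^2(r\omega-\Sigma')}\,d\omega.
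\end{align*}
Let $\Gamma(Q,\zeta)$ be the family of cubes $Q'$ such that $r\omega-\zeta\in\Sigma$ for some $\omega\in\theta_{QQ'}$. It is empty unless $|\zeta|\leq6$, and it satisfies \eqref{conecond} with $x_0=c_Q$. By Fubini, Lemma \ref{cone} and Lemma \ref{plancherel},
$$I\lesssim\alpha^{d-1}\sum_Q\int_{|\zeta|\leq6}|G_Q(\zeta)|^2\sum_{Q'\in\Gamma(Q,\zeta)}\|v'\psi_{Q'}\|_2^2\,d\zeta
\lessapprox\alpha^d\sum_Q\int_Q|F|^2\,d\nu=\alpha^d.$$
By symmetry $I'\lessapprox\alpha^d$. Since $\alpha^d\lessapprox\rho^{-d/2}$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{bilinear}}\label{sec4}

Write $u_r=u_{\tau,r}$ and $v_t=u_{\tau',t}$. All integrals in $r,t,t'$ are over $[\frac12,2]$. Lemma \ref{plancherel} with $F=1$ gives
\begin{equation}\label{energy}
\iint|\widehat\nu(r\omega)|^2\,d\omega\,dr\lesssim R^s.
\end{equation}

\subsection{Duality}
Let $F_{r,t}=u_r\overline{v_t}/(S_\tau S_{\tau'})$, interpreted as $0$ where the denominator vanishes, and let $h_r=\int v_tF_{r,t}\,dt$. At every point,
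$$\iint|F_{r,t}|^2\,dr\,dt\leq1,\qquad S_\tau S_{\tau'}=\int u_r\,\overline{h_r}\,dr.$$
By the definition of $u_r$, Cauchy--Schwarz and \eqref{energy},
$$\int S_\tau S_{\tau'}\,d\nu=\iint a_\tau(\omega)\,\widehat\nu(r\omega)\,\overline{\widehat{h_r\nu}(r\omega)}\,d\omega\,dr
\lesssim R^{s/2}\Big(\int\Lambda_r(h_r,h_r)\,dr\Big)^{1/2}.$$
It therefore remains to prove
\begin{equation}\label{last}
\int\Lambda_r(h_r,h_r)\,dr\lessapprox R^{2s-\frac d2+1}.
\end{equation}

\subsection{Proof of \eqref{last}}
Given $x,x'$, let $\rho\geq1$ be the least dyadic number such that the dyadic $2\rho$-cubes containing $x$ and $x'$ have intersecting closures. Let $B\ni x$ and $B'\ni x'$ be the dyadic $\rho$-cubes. The products $B\times B'$ so obtained partition $\R^d\times\R^d$, and each cube occurs in $O(1)$ of them. We keep only the pairs in which both cubes meet $\supp\nu$. These satisfy the hypotheses of Lemma \ref{key}.

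Insert this partition in \eqref{form}, and write
$$h_r\one_B=\int(v_t\psi_B)\,\frac{F_{r,t}\one_B}{\psi_B}\,dt.$$
The Fourier transform of $v_t\psi_B$ is supported in the $1/\rho$-neighborhood of $t\tau'$. Hence Lemma \ref{key} gives
$$\Lambda_r(h_r,h_r)\lessapprox\sum_{(B,B')}\rho^{-d/2}M_B(r)M_{B'}(r)\lesssim\sum_{1\leq\rho\leq R}\rho^{-d/2}\sum_{B\in\mathcal D_\rho}M_B(r)^2,$$
where $\rho$ is dyadic, $\mathcal D_\rho$ is the set of dyadic $\rho$-cubes meeting $\supp\nu$, and
$$M_B(r)=\int\|v_t\psi_B\|_2\,\|F_{r,t}\one_B\|_{L^2(\nu)}\,dt.$$
By Cauchy--Schwarz in $t$ and the bound $\iint|F_{r,t}|^2\,dr\,dt\leq1$,
$$\int M_B(r)^2\,dr\leq\nu(B)\int\|v_t\psi_B\|_2^2\,dt\lesssim\rho^s\int\|v_t\psi_B\|_2^2\,dt.$$
Finally, $\tau'$ is a graph over $e_{\tau'}^\perp$ with bounded slope. So Plancherel gives $\int_H|v_t|^2\lesssim\int|\widehat\nu(t\omega)|^2\,d\omega$ on every hyperplane $H$ orthogonal to $e_{\tau'}$. Since $\sum_{B\in\mathcal D_\rho}\psi_B(x)^2\lesssim(1+|x\cdot e_{\tau'}|/R)^{-2}$, integrating over these hyperplanes and using \eqref{energy} yields
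$$\sum_{B\in\mathcal D_\rho}\int\|v_t\psi_B\|_2^2\,dt\lesssim R^{1+s}.$$
Altogether, because $s>\frac d2$,
$$\int\Lambda_r(h_r,h_r)\,dr\lessapprox R^{1+s}\sum_{1\leq\rho\leq R}\rho^{s-\frac d2}\lesssim R^{2s-\frac d2+1}.$$
This proves \eqref{last}, and with it Theorems \ref{bilinear}, \ref{pinned} and \ref{main}. \qed

\end{document}
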